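# A Short Proof of the Limit Law for Quickselect under Yaroslavskiy's Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild, Nebel and Mahmoud found the limit law for the number of comparisons that Quickselect makes under Yaroslavskiy's dual-pivot partitioning when the sought rank is random. We prove their theorem directly from the algorithm, using the strong law of large numbers and dominated convergence. The dominating variable requires no calculation. The fraction of keys that survive a round is below 1 for every input size and has a limit below 1, so its supremum over all input sizes is below 1 as well. The proof uses no probability metric and no prior knowledge of the mean. It gives convergence of all moments, and it also covers the smallest and largest keys.

**AMS subject classifications:** Primary: 60C05; secondary: 68P10, 68W40.

## 1 Dual-Pivot Quickselect, What Is Known?

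Hoare's Quickselect [6] finds the key of a given rank by partitioning an array and continuing in the part that contains this rank. For one pivot and a random rank, Mahmoud, Modarres and Smythe [7] obtained the limit law of the number of comparisons. Wild, Nebel and Mahmoud [12] did so for Yaroslavskiy's partitioning, which uses two pivots. Expected costs for more general multiway schemes were later computed in [8].

The proof in [12] has four parts. The exact mean, found from a differential equation, is used to center the cost. The $L_2$ limit of the partitioning cost is taken from [13]. The hypotheses of a contraction theorem in the Zolotarev metric [9] are verified. Finally, characteristic functions identify the limit as a perpetuity.

Other methods are available for one pivot. Dadoun and Neininger [1] treat key exchanges by optimal couplings, a hypergeometric tail bound and an induction on $\ell_p$ distances. They also remark that a random rank permits a recurrence with a single recursive term, which is the form we use. Fill and Nakama [3] couple all input sizes through one sequence of keys and compare Quickselect with an auxiliary algorithm.

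The closest argument to ours is due to Grübel [4]; see also the account in [2, Section 1.1]. He views the subproblems of single-pivot Quickselect as a Markov chain, takes the limit in each round, and sums by dominated convergence. We borrow this plan and make two choices that keep it short. First, each round receives its own infinite sequence of keys, so that the strong law handles the subproblem size and the random partitioning cost together. Second, the dominating series is obtained from the convergence of a single round, with no separate estimate.

## 2 Dual Pivoting

Let $A[1..n]$ hold $n\ge2$ distinct keys. One *round* is the following procedure, which is Algorithm 2 of [12]. Only comparisons between keys are counted.

```
 1  p := min(A[1], A[n]);  q := max(A[1], A[n])      (one comparison)
 2  l := 2;  k := 2;  g := n-1
 3  while k <= g
 4      if A[k] < p then swap A[k], A[l];  l := l+1
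 5      else if A[k] >= q then
 6          while A[g] > q and k < g do g := g-1
 7          if A[g] >= p then swap A[k], A[g]
 8          else swap A[k], A[g];  swap A[k], A[l];  l := l+1
 9          g := g-1
10      k := k+1
11  P := l-1;  Q := g+1
12  A[1] := A[P];  A[P] := p;  A[n] := A[Q];  A[Q] := q
```

A key other than the pivots is *small*, *medium* or *large* according as it lies below $p$, between $p$ and $q$, or above $q$. The loop collects these classes to the left of $l$, between $l$ and $k$, and to the right of $g$. At the end, $P$ and $Q$ are the ranks of the pivots, and the classes fill the *segments* $A[1..P-1]$, $A[P+1..Q-1]$ and $A[Q+1..n]$.

Quickselect stops if the sought rank is $P$ or $Q$. Otherwise it continues in the segment containing that rank. An array of size at most one costs nothing.

## 3 Randomness Preservation

We assume that the keys are in uniformly random order, and that the sought rank $R_n$ is independent of them and uniform on $\{1,\dots,n\}$. Let $C_n$ be the total number of comparisons and $T_n$ the number made in the first round. Let $J_n$ be the size of the segment searched next, with $J_n=0$ if the search stops. For $n\le1$, all three variables are zero.

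The following argument is standard; compare Hennequin [5].

**Lemma 1.** *Given $(T_n,J_n)=(t,m)$, the remaining cost $C_n-T_n$ has the distribution of $C_m$.*

*Proof.* Condition on which end holds the smaller pivot and on the class of the key at every other position. This fixes the outcome of each comparison in the round. Hence it fixes $T_n$, the pivot ranks, and the permutation of positions that the round performs. The keys within each class are still in uniformly random order, and they remain so after this fixed permutation.

Condition also on which segment or pivot position contains $R_n$. This fixes $J_n$. If the search continues, $R_n$ is uniform in its segment and independent of the order there. What remains is therefore the original problem with size $J_n$. ∎

## 4 Main Results

Let $U_1,U_2,V$ be independent and uniform on $(0,1)$, and let $U_{(1)}<U_{(2)}$ be the first two in increasing order. These points cut $(0,1)$ into three intervals, of lengths
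$$
(S_1,S_2,S_3)=\bigl(U_{(1)},\;U_{(2)}-U_{(1)},\;1-U_{(2)}\bigr).
$$
Let $I\in\{1,2,3\}$ be the index of the interval containing $V$, and put
$$
X=S_I,\qquad Y=1+U_{(2)}\bigl(2-U_{(1)}-U_{(2)}\bigr).
$$

**Theorem 1.** *As $n\to\infty$, the variables $C_n/n$ converge in distribution and in all moments to the perpetuity*
$$
C^*=\sum_{j\ge1}X_1\cdots X_{j-1}\,Y_j, \tag{1}
$$
*where the $(X_j,Y_j)$ are independent copies of $(X,Y)$. The law of $C^*$ is the unique solution of each of the equations*
$$
C^*\overset{\mathcal D}{=}\sum_{i=1}^3\mathbf 1_{\{I=i\}}\,S_i\,C^{(i)}+Y, \tag{2}
$$
$$
C^*\overset{\mathcal D}{=}X^*C^*+h_K(X^*,W^*). \tag{3}
$$
*In (2), the $C^{(i)}$ are independent copies of $C^*$, independent of $(U_1,U_2,V)$. On the right of (3), $C^*$, $K$ and $(X^*,W^*)$ are independent, $K$ is uniform on $\{1,2,3\}$, the pair $(X^*,W^*)$ has density $6x$ on $0<x<w<1$, and*
$$
\begin{aligned}
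h_1(x,w)&=1+w(2-x-w),\\
h_2(x,w)&=1+(1+x-w)(2w-x),\\
h_3(x,w)&=1+(1-x)(x+w).
\end{aligned}
$$

This contains Theorem 1 of [12], which asserts convergence in distribution and in second moments together with (2) and (3). The fair mixture $h_K(X^*,W^*)$ is written $g(X^*,W^*)$ there. The next statement likewise contains Theorem 2 of [12].

**Theorem 2.** *Let $\hat C_n$ be the number of comparisons used to find the smallest key. Then $\hat C_n/n$ converges in distribution and in all moments to the unique solution of*
$$
\hat C^*\overset{\mathcal D}{=}S_1\hat C^*+Y,
$$
*where $\hat C^*$ is independent of $(S_1,Y)$. The same holds for the largest key, with $S_3$ in place of $S_1$.*

## 5 Organization

Section 6 analyzes one round. Section 7 sums over the rounds and proves Theorem 1, and Section 8 proves Theorem 2. The appendix derives the asymptotic means and variances from the theorems.

## 6 Analysis of One Partitioning Round

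The comparison count and its limit go back to [11, 13]. We prove both in the form we need.

**Lemma 2.** *For every input $a_1,\dots,a_n$ with $n\ge2$, there is $\delta\in\{0,3\}$ such that*
$$
T_n=2n-\#\{i<Q: a_i\text{ is small}\}-\#\{i\ge Q: a_i\text{ is large}\}-\delta .
$$
*In particular, $T_n\le 2n$.*

*Proof.* At the start of each pass through the main loop, positions $k,\dots,g$ hold their original keys, and all comparisons of the pass precede its swaps. Thus pointer $k$ inspects $a_2,a_3,\dots$, spending one comparison on a small key and two on any other (lines 4 and 5). Pointer $g$ inspects $a_{n-1},a_{n-2},\dots$. As long as $g>k$, it spends one comparison on a large key and two on any other (lines 6 and 7).

If line 7 is never reached with $g=k$, the loop ends with $k=g+1=Q$. Then $k$ has inspected positions $2,\dots,Q-1$ and $g$ has inspected $Q,\dots,n-1$, once each. With line 1, the total is $1+2(n-2)$ minus the two counts, so $\delta=3$.

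If line 7 is reached with $g=k$, that pass is the last, the common position is $Q$, and $a_Q$ is large. The only change is that $a_Q$ costs four comparisons instead of one, so $\delta=0$. ∎

We now define the first round for all input sizes at once. Let $Z_2,Z_3,\dots$ be independent uniform variables on $(0,1)$, independent of $(U_1,U_2,V)$. For each $n\ge2$, take
$$
A=(U_1,Z_2,\dots,Z_{n-1},U_2),\qquad R_n=\lceil nV\rceil .
$$
This realizes the model of Section 3, with the same pivot values for every $n$. Write $P_n<Q_n$ for their ranks.

**Lemma 3.** *Almost surely, $J_n/n\to X$ and $T_n/n\to Y$.*

*Proof.* Let $\sigma(m)$ and $\lambda(m)$ count the small and the large keys among $Z_2,\dots,Z_{m-1}$. The strong law, applied conditionally on the pivots, gives
$$
\sigma(m)/m\to U_{(1)},\qquad \lambda(m)/m\to1-U_{(2)}
$$
almost surely. Since $P_n=1+\sigma(n)$ and $Q_n=n-\lambda(n)$, it follows that
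$$
(P_n,Q_n,R_n)/n\to(U_{(1)},U_{(2)},V).
$$
The three limits are almost surely distinct. So for all large $n$ the search enters segment number $I$, and $J_n/n\to S_I=X$.

By Lemma 2, $T_n=2n-\sigma(Q_n)-\bigl(\lambda(n)-\lambda(Q_n)\bigr)-\delta$. As $Q_n/n\to U_{(2)}>0$, we obtain
$$
T_n/n\to 2-U_{(1)}U_{(2)}-(1-U_{(2)})^2=Y. \qquad ∎
$$

## 7 Analysis for a Random Rank

### 7.1 Convergence

Put
$$
M=\sup_{n\ge1}\frac{J_n}{n}.
$$
Every term is smaller than 1, and by Lemma 3 the terms converge to $X<1$. Hence $M<1$ almost surely, and therefore
$$
\|M\|_r=\mathbf E[M^r]^{1/r}<1\qquad\text{for every } 1\le r<\infty. \tag{4}
$$

Take independent copies of the whole family $(U_1,U_2,V,Z_2,Z_3,\dots)$, one for each round $j=1,2,\dots$. Copy $j$ supplies a sequence $(T^{(j)}_m,J^{(j)}_m)_{m\ge0}$ and variables $X_j,Y_j,M_j$. For initial size $n$, define the successive sizes and the total cost by
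$$
N_0=n,\qquad N_j=J^{(j)}_{N_{j-1}},\qquad \widetilde C_n=\sum_{j\ge1}T^{(j)}_{N_{j-1}} .
$$
Then $\widetilde C_n$ has the law of $C_n$, by Lemma 1 and induction on $n$. Indeed, the terms after the first form the same construction, started at size $N_1<n$ and run on copies independent of the first.

*Each term converges.* Suppose that $N_{j-1}/n\to X_1\cdots X_{j-1}$ almost surely, as is trivially true for $j=1$. The limit is positive, so $N_{j-1}\to\infty$. Lemma 3 for copy $j$ then gives, almost surely,
$$
\frac{N_j}{n}\to X_1\cdots X_j,\qquad 
\frac1n\,T^{(j)}_{N_{j-1}}\to X_1\cdots X_{j-1}\,Y_j .
$$
By induction, this holds for every $j$.

*The terms are dominated.* By Lemma 2 and the definition of $M$, for all $n\ge1$,
$$
0\le\frac1n\,T^{(j)}_{N_{j-1}}\le\frac{2N_{j-1}}{n}\le 2M_1\cdots M_{j-1}.
$$
The sum $D=2\sum_{j\ge1}M_1\cdots M_{j-1}$ does not depend on $n$. The triangle inequality, independence and (4) give
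$$
\|D\|_r\le 2\sum_{j\ge1}\|M\|_r^{\,j-1}<\infty .
$$

In particular, $D$ is almost surely finite. Dominated convergence for series shows that $\widetilde C_n/n$ converges almost surely to the sum $C^*$ in (1). Since $\widetilde C_n/n\le D$, dominated convergence for expectations gives $\mathbf E[(\widetilde C_n/n)^r]\to\mathbf E[(C^*)^r]<\infty$ for every $r\ge1$. Thus $C_n/n\to C^*$ in distribution and in all moments.

### 7.2 Limit Distribution

Splitting off the first term of (1) gives
$$
C^*\overset{\mathcal D}{=}XC^*+Y, \tag{5}
$$
with $C^*$ independent of $(X,Y)$ on the right. If $C$ is any real-valued solution, taken independent of the $(X_j,Y_j)$, then iteration gives
$$
C\overset{\mathcal D}{=}\sum_{j=1}^mX_1\cdots X_{j-1}Y_j+X_1\cdots X_m\,C .
$$
The last term tends to zero almost surely, because $X_j\le M_j$ and $D<\infty$. So $C$ has the law of $C^*$. This is the usual uniqueness argument for perpetuities; see Vervaat [10].

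It remains to see that (2) and (3) are both equation (5). Given $(U_1,U_2,V)$, exactly one indicator in (2) equals 1, and the right side is $Y$ plus $X$ times a copy of $C^*$. This settles (2).

For (3), note that $I=i$ has probability $S_i$ given the pivots. Hence, on the event $\{I=i\}$, the pair $(u,v)=(U_{(1)},U_{(2)})$ has subprobability density $2S_i$ on the triangle $0<u<v<1$. Define $W$ by the following substitutions, which also appear in [12, Appendix D].

| $I$ | $(X,W)=(x,w)$ | $(u,v)$ | $Y=1+v(2-u-v)$ |
|---|---|---|---|
| 1 | $(u,\ v)$ | $(x,\ w)$ | $h_1(x,w)$ |
| 2 | $(v-u,\ 1-u)$ | $(1-w,\ 1+x-w)$ | $h_2(x,w)$ |
| 3 | $(1-v,\ 1-u)$ | $(1-w,\ 1-x)$ | $h_3(x,w)$ |

Each substitution maps the triangle bijectively onto $0<x<w<1$, preserves area, and has $S_i=x$. So $(I,X,W)$ has density $2x=\frac13\cdot6x$ for each of the three values of $I$. This is the law of $(K,X^*,W^*)$. Since $Y=h_I(X,W)$, equation (3) is equation (5), and Theorem 1 is proved. ∎

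## 8 Analysis for Extremal Ranks

A search for the smallest key continues as a search for the smallest key of the left segment. So $J_n=P_n-1$, and Lemma 1 holds for $\hat C_n$ by the first paragraph of its proof. The variable $T_n$ is unchanged, and the proof of Lemma 3 gives $J_n/n\to S_1\in(0,1)$ almost surely. Section 7.1 and the argument for (5) therefore apply with $X=S_1$. For the largest key, take $J_n=n-Q_n$ and $X=S_3$. This proves Theorem 2. ∎

## 9 Conclusion

Apart from Lemma 1, the convergence proof used only the bounds $J_n<n$ and $T_n\le2n$, and the almost sure convergence of $(J_n/n,T_n/n)$ to a pair with first coordinate in $(0,1)$. The particular distribution of that pair entered only in writing down (2) and (3). The argument gives no rate of convergence. The exact formulas for the means at finite $n$, which are separate propositions in [12], are neither used nor rederived.

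## Appendix: Means and Variances

Taking first and second moments in (5) gives
$$
\mathbf E[C^*]=\frac{\mathbf E[Y]}{1-\mathbf E[X]},\qquad
\mathbf E[(C^*)^2]=\frac{\mathbf E[Y^2]+2\,\mathbf E[XY]\,\mathbf E[C^*]}{1-\mathbf E[X^2]} .
$$
The same formulas hold for the extremal ranks, with $X=S_1$ or $X=S_3$. For a random rank, conditioning on the pivots gives $\mathbf E[X^aY^b]=\sum_{i=1}^3\mathbf E[S_i^{a+1}Y^b]$. All the required expectations therefore follow from
$$
\mathbf E\bigl[U_{(1)}^aU_{(2)}^b\bigr]=2\int_0^1\!\!\int_0^v u^av^b\,du\,dv=\frac{2}{(a+1)(a+b+2)} .
$$
We find $\mathbf E[Y]=19/12$, $\mathbf E[Y^2]=229/90$, and the values below.

| Sought rank | $\mathbf E[X]$ | $\mathbf E[X^2]$ | $\mathbf E[XY]$ | Mean cost | Variance |
|---|---|---|---|---|---|
| random | $1/2$ | $3/10$ | $47/60$ | $\sim\frac{19}{6}n$ | $\sim\frac{25}{36}n^2$ |
| smallest | $1/3$ | $1/6$ | $1/2$ | $\sim\frac{19}{8}n$ | $\sim\frac{1261}{4800}n^2$ |
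| largest | $1/3$ | $1/6$ | $31/60$ | $\sim\frac{19}{8}n$ | $\sim\frac{1717}{4800}n^2$ |

These agree with the comparison counts in Table 1 of [12].
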